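\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\ns}[1]{{}_{\langle #1\rangle}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Id}{Id}
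\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\can}{can}

\begin{document}
\title{\sc Equivariant comodule algebras and Hopf cyclic homology beyond the Galois condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We remove the Galois hypothesis from the theorem of Hassanzadeh and Rangipour on equivariant Hopf Galois extensions. Every equivariant comodule algebra over a flat $\times$-Hopf algebra defines a sequence of functors between categories of SAYD modules, and a spectral sequence from Hopf cyclic homology with these coefficients to the cyclic homology of the algebra. We apply this to the absolute cyclic homology of Hopf Galois extensions which need not be cleft, and we obtain isomorphism theorems for coactions which are not Galois.
\end{abstract}

\section*{Introduction}

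Hopf cyclic theory originates in the work of Connes and Moscovici \cite{CM}, and its coefficients are the stable anti Yetter-Drinfeld (SAYD) modules of \cite{HKRS,JS}. Galois theory is one of the main sources of such modules. For an $H$-Galois extension $A\subseteq T$, Jara and \c{S}tefan \cite{JS} identified the cyclic module of $T$ relative to $A$ with the Hopf cyclic module of $H$ with coefficients in $T/[A,T]$. B\"ohm and \c{S}tefan \cite{BS} extended this to $\times$-Hopf algebras.

The equivariant version is due to Hassanzadeh and Rangipour \cite{HR}. Let a right $\times_R$-Hopf algebra $\Bc$ coact on an algebra $T$, and let a left $\times_S$-Hopf algebra $\Kc$ act on $T$ compatibly. They assume that $S$ is the algebra of coinvariants and that $\can:T\ot_ST\to T\ot_R\Bc$ is bijective. Their main theorem says that for any SAYD module $M$ over $\Kc$ the space $M\ot_\Kc T$ is a SAYD module over $\Bc$, and that iterating $\can$ gives an isomorphism $\omega$ from the cyclic module ${}_\Kc C_*(T,M)$ of $T$ to the cyclic module of $\Bc$ with coefficients in $M\ot_\Kc T$.

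Two restrictions are built into this theorem. The first is the Galois condition. For ordinary Hopf algebras, Maszczyk and S\"utl\"u \cite{MS} attached to every comodule algebra a SAYD module, which quantizes the inertia scheme, and a characteristic map generalizing the map of Jara and \c{S}tefan. They proved that it is an isomorphism under a Galois condition, allowing module coalgebras. The second restriction is that tensor products are taken over the coinvariants, so that one reaches only relative cyclic homology. The absolute Hochschild homology of a flat Hopf Galois extension is the abutment of \c{S}tefan's spectral sequence \cite{St}. For absolute cyclic homology, spectral sequences were found for smash products in \cite{FT,GJ,AK}, for certain crossed products in \cite{KR}, and for all cleft extensions by Carboni, Guccione and Guccione \cite{CGG}.

In this paper we lift both restrictions. Our starting point is that $T\ot_R\Bc$ is a $T$-bimodule whether or not $\can$ is bijective, and whether or not $S$ exhausts the coinvariants. Let $\digamma_q(M)$ be its $q$-th $\Kc$-equivariant Hochschild homology with coefficients in $M$. Assume that $\Bc$ is flat over $R$, which is automatic for Hopf algebras. With no further hypothesis on $T$, $\Kc$ or $M$, we prove that every $\digamma_q(M)$ is a SAYD module over $\Bc$ and that there is a spectral sequence
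\[
E^2_{p,q}=HC_p(\Bc,\digamma_q(M))\ \Longrightarrow\ {}_\Kc HC_{p+q}(T,M)
\]
with edge map $\omega$. This is Theorem \ref{general}. In the situation of \cite{HR} only the row $q=0$ is present, and we recover their theorem, without flatness (Proposition \ref{HRcase}). For Hopf algebras the row $q=0$ and the edge map are the constructions of \cite{MS}, so the other rows control the failure of their characteristic map to be an isomorphism.

We draw three consequences.
\begin{enumerate}
\item[1)] For every flat $\Bc$-Galois extension $A\subseteq T$, cleft or not, there is a spectral sequence $HC_p(\Bc,HH_q(A,T))\Rightarrow HC_{p+q}(T)$ converging to \emph{absolute} cyclic homology (Corollary \ref{absolute}).
\item[2)] The map $\omega$ gives an isomorphism $HC_*(T)\cong HC_*(H,\digamma_0)$ for large classes of $H$-comodule algebras which are not Galois. They include smooth quantum homogeneous spaces and, when $\dim H<\infty$, all finite dimensional $H$-simple algebras (Theorem \ref{homogeneous}, Proposition \ref{simple}).
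\item[3)] For an affine algebraic group acting on a smooth affine variety, $\omega$ is an isomorphism in cyclic homology if and only if there are finitely many orbits (Theorem \ref{orbits}). The Galois condition would require a single free orbit.
\end{enumerate}
We have not found the spectral sequence or these consequences in the literature. The closest results known to us are those of \cite{MS} and \cite{CGG}.

The proofs use the language of traces, for which see \cite{Ka,PS}. The relation between traces and SAYD coefficients is known \cite{HKS,Ko}, and we prove the two forms of it that we need. The rotation of bar complexes in Proposition \ref{derivedtrace} is the classical Dennis-Waldhausen argument, and the use of cyclic tensor powers of a coring follows \cite{Ra,MS}.

Section \ref{S-1} collects the facts on precyclic complexes and traces. Section \ref{S-2} relates traces to SAYD modules and develops Hochschild homology over a module algebra. Section \ref{S-3} contains the main theorem, its specialization to Galois extensions, and examples.

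We work over $\Cb$. Coproducts are written $\Delta(b)=b^{(1)}\ot b^{(2)}$, and coactions $m\mapsto m\ns{-1}\ot m\ns{0}$ or $t\mapsto t\ns{0}\ot t\ns{1}$. All complexes are chain complexes in nonnegative degrees.

\tableofcontents

\section{Basics of precyclic complexes and traces}\label{S-1}

A \emph{precyclic module} consists of vector spaces $C_p$, $p\ge0$, faces $\delta_0,\dots,\delta_p:C_p\to C_{p-1}$ and operators $\tau:C_p\to C_p$ such that
\begin{align*}
&\delta_i\delta_j=\delta_{j-1}\delta_i\quad(i<j),&&\delta_i\tau=\tau\delta_{i-1}\quad(1\le i\le p),\\
&\delta_0\tau=\delta_p,&&\tau^{p+1}=\Id.
\end{align*}
These data define the cyclic bicomplex, whose columns have alternately the differentials $b=\sum_{i=0}^p(-1)^i\delta_i$ and $-b'=-\sum_{i=0}^{p-1}(-1)^i\delta_i$. Hence they define $HH_*$ and $HC_*$, with no use of degeneracies \cite[Chapter 2]{Lo}.

A \emph{precyclic complex} $\Zc$ is a precyclic object in complexes. Its Hochschild and cyclic homology are defined by totalization. Taking first the homology of the internal differential gives first quadrant spectral sequences
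\begin{equation}\label{ss}
E^2_{p,q}=HH_p(H_q\Zc)\Rightarrow HH_{p+q}(\Zc),\qquad
E^2_{p,q}=HC_p(H_q\Zc)\Rightarrow HC_{p+q}(\Zc).
\end{equation}
Their edge maps to the row $q=0$ are induced by $\Zc\to H_0\Zc$.

We often use the following fact: a map of first quadrant double complexes which is a quasi-isomorphism for each fixed value of one of the degrees is a quasi-isomorphism of total complexes. In particular, a map of precyclic complexes which is a quasi-isomorphism on the total $b$- and $b'$-complexes induces an isomorphism on $HC_*$.

\begin{definition}
A \emph{trace} on a linear monoidal category is a linear functor $E$ to vector spaces with natural maps $\theta_{X,Y}:E(X\ot Y)\to E(Y\ot X)$, called rotations, such that
\begin{equation}\label{trace}
\theta_{Y,X}\,\theta_{X,Y}=\Id,\qquad \theta_{X,Y\ot Z}=\theta_{Z\ot X,Y}\,\theta_{X\ot Y,Z}.
\end{equation}
\end{definition}

We suppress associativity and unit constraints. Taking $Y=Z=\mathbf 1$ shows that $\theta_{X,\mathbf 1}$ is an invertible idempotent. Therefore
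\begin{equation}\label{unit}
\theta_{X,\mathbf 1}=\theta_{\mathbf 1,X}=\Id .
\end{equation}
We apply traces to complexes degreewise, inserting the Koszul sign in $\theta$. The identities \eqref{trace} and \eqref{unit} remain valid.

\section{Hopf cyclic homology of $\times$-Hopf algebras via traces}\label{S-2}

Subsection \ref{SS-2-1} fixes the conventions, which are those of \cite{HR}; see \cite{B,BS} for details. Subsection \ref{SS-2-2} passes from SAYD modules to traces and back. Subsection \ref{SS-2-3} contains the homological algebra behind the main theorem.

\subsection{Preliminaries on $\times$-Hopf algebras}\label{SS-2-1}

We write $\Fs,\Ft$ for source and target maps. Let $\Kc$ be a left $\times_S$-Hopf algebra. Its left modules form a monoidal category $(\Cc,\ot_S,S)$, where $sxs'=\Fs(s)\Ft(s')x$, and $\Kc$-module algebras are the algebras in $\Cc$. The translation map $k\mapsto k^-\ot_{S^{op}}k^+$ satisfies $k^{-(1)}\ot_Sk^{-(2)}k^+=k\ot_S1$.

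A right-left SAYD module $M$ over $\Kc$ is a right module and left comodule such that the $S$-bimodule structure of the comodule is $sms'=m\,\Ft(s)\Fs(s')$, and
\[
(mk)\ns{-1}\ot_S(mk)\ns{0}=k^{(2)+}m\ns{-1}k^{(1)}\ot_Sm\ns{0}k^{(2)-},\qquad m\ns{0}m\ns{-1}=m.
\]
For a $\Kc$-module algebra $T$, the cyclic module ${}_\Kc C_p(T,M)=M\ot_\Kc T^{\ot_S(p+1)}$ has cyclic operator
\[
\tau(m\ot t_0\ot\cdots\ot t_p)=m\ns{0}\ot t_p\ot m\ns{-1}(t_0\ot\cdots\ot t_{p-1}).
\]
For $i<p$ the face $\delta_i$ multiplies $t_i$ and $t_{i+1}$, and $\delta_p=\delta_0\tau$. The degeneracy $\sigma_i$ inserts $1$ after $t_i$. The homologies are denoted by ${}_\Kc HH_*(T,M)$ and ${}_\Kc HC_*(T,M)$. For $\Kc=S=M=\Cb$ they are $HH_*(T)$ and $HC_*(T)$.

Let $\Bc$ be a right $\times_R$-Hopf algebra. Its right modules form a monoidal category under $\ot_R$, where $rvr'=v\,\Fs(r')\Ft(r)$. The unit is $R$ with $r\triangleleft b=\ve(\Fs(r)b)$. One has $\Delta(\Fs(r))=1\ot_R\Fs(r)$ and $\Delta(\Ft(r))=\Ft(r)\ot_R1$. For every right module $V$ the map
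\begin{equation}\label{nu}
V\ot_{R^{op}}\Bc\longrightarrow V\ot_R\Bc,\qquad v\ot b\longmapsto vb^{(1)}\ot b^{(2)},
\end{equation}
is an isomorphism of right $\Bc$-modules. In its domain $v\Ft(r)\ot b=v\ot\Ft(r)b$, and $\Bc$ acts on the last factor. Indeed, for $V=\Bc$ bijectivity is the definition of a $\times_R$-Hopf algebra, and the general case follows by applying $V\ot_\Bc-$. The inverse is written $v\ot b\mapsto vb^-\ot b^+$. Consequently, if $N$ is a left $\Bc$-module and we put $nr:=\Ft(r)n$, then
\begin{equation}\label{untwist}
N\ot_RV\ \cong\ (V\ot_R\Bc)\ot_\Bc N,\qquad n\ot v\longmapsto(v\ot1)\ot n.
\end{equation}

We call $\Bc$ \emph{flat} if it is flat as a left $R$-module via $rb=b\,\Ft(r)$. In that case every $\Bc^{\ot_Rp}$ is a flat left $R$-module, and by \eqref{nu} every $\Bc^{\ot_R(p+1)}$ is a flat right $\Bc$-module.

A left-right SAYD module $N$ over $\Bc$ is a left module and right comodule such that $nr=\Ft(r)n$, $\ \Fs(r)n=n\ns{0}\,\ve(\Fs(r)n\ns{1})$, and
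\begin{equation}\label{AYD}
(bn)\ns{0}\ot_R(bn)\ns{1}=b^{(1)+}n\ns{0}\ot_Rb^{(2)}n\ns{1}b^{(1)-},\qquad n\ns{1}n\ns{0}=n.
\end{equation}
It defines the cyclic module $\widetilde C_p(\Bc,N)=\Bc^{\ot_R(p+1)}\ot_\Bc N$. Here $\delta_i$ and $\sigma_i$ apply $\ve$ and $\Delta$ to the $i$-th factor, and
\[
\tau(b_0\ot\cdots\ot b_p\ot_\Bc n)=b_pn\ns{1}\ot b_0\ot\cdots\ot b_{p-1}\ot_\Bc n\ns{0}.
\]
Its homologies are denoted by $HH_*(\Bc,N)$ and $HC_*(\Bc,N)$. If $\Bc$ is flat, then $\Bc^{\ot_R(*+1)}$ is a flat resolution of $R$, so $HH_*(\Bc,N)=\Tor^\Bc_*(R,N)$.

\subsection{Stable anti Yetter-Drinfeld modules and traces}\label{SS-2-2}

From now on $M$ is a right-left SAYD module over $\Kc$, and $\tr(X):=M\ot_\Kc X$.

\begin{lemma}\label{Mtrace}
The functor $\tr$ is a trace on $\Cc$, with
\[
\theta_{X,Y}(m\ot x\ot y)=m\ns{0}\ot y\ot m\ns{-1}x.
\]
\end{lemma}

\begin{proof}
The formula respects the tensor products over $S$ because $sms'=m\Ft(s)\Fs(s')$ and $m\ns{-1}\Ft(s)\ot_Sm\ns{0}=m\ns{-1}\ot_Sm\ns{0}s$. It respects $\ot_\Kc$ because it sends $mk\ot x\ot y$ to
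\[
m\ns{0}\ot k^{(2)-(1)}y\ot k^{(2)-(2)}k^{(2)+}m\ns{-1}k^{(1)}x=m\ns{0}\ot k^{(2)}y\ot m\ns{-1}k^{(1)}x.
\]
Coassociativity gives $\theta_{X\ot Y,Z}=\theta_{Y,Z\ot X}\theta_{X,Y\ot Z}$, and stability gives $\theta_{X,S}=\Id$. Taking $Z=S$ proves the first identity in \eqref{trace}. Composing with $\theta_{Z\ot X,Y}$ then proves the second.
\end{proof}

For a right $\Bc$-module $V$ and $v\in V$, let $\ell_v:\Bc\to V$ be the map $b\mapsto vb$. If $E$ is a linear functor on right $\Bc$-modules, then $N=E(\Bc)$ is a left $\Bc$-module by $bn=E(\ell_b)n$, and there is a natural map
\[
\kappa_V:V\ot_\Bc N\longrightarrow E(V),\qquad v\ot n\longmapsto[v\,|\,n]:=E(\ell_v)n.
\]

\begin{lemma}\label{reconstruct}
Let $(E,\theta)$ be a trace on the full subcategory of right $\Bc$-modules with objects $\Bc^{\ot_Rp}$, $p\ge0$. Assume that $\kappa$ is bijective on $\Bc^{\ot_Rp}$ for $p\ge1$. Then $N=E(\Bc)$ is a left-right SAYD module for the coaction determined by
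\begin{equation}\label{coaction}
\theta_{\Bc,\Bc}[1\ot1\,|\,n]=[n\ns{1}\ot1\,|\,n\ns{0}].
\end{equation}
Moreover, for all $V,W$ in this subcategory,
\begin{equation}\label{rotation}
\theta_{V,W}[v\ot w\,|\,n]=[wn\ns{1}\ot v\,|\,n\ns{0}].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{untwist} and the hypothesis, $n\ot v\mapsto[v\ot1\,|\,n]$ is a bijection $N\ot_RV\to E(V\ot_R\Bc)$. So \eqref{coaction} defines a linear map $N\to N\ot_R\Bc$. Naturality of $\theta$ with respect to $\ell_v$ and $\ell_w$ gives \eqref{rotation}.

Since $[1\ot1\,|\,bn]=[b^{(1)}\ot b^{(2)}\,|\,n]$, formula \eqref{rotation} gives
\begin{align*}
[(bn)\ns{1}\ot1\,|\,(bn)\ns{0}]&=[b^{(2)}n\ns{1}\ot b^{(1)}\,|\,n\ns{0}]\\
&=[b^{(2)}n\ns{1}b^{(1)-}\ot1\,|\,b^{(1)+}n\ns{0}].
\end{align*}
This is the first identity in \eqref{AYD}. For $b=\Ft(r)$ the first line equals $[n\ns{1}\ot\Ft(r)\,|\,n\ns{0}]=[n\ns{1}\Fs(r)\ot1\,|\,n\ns{0}]$, so the coaction is right $R$-linear. For $b=\Fs(r)$ it shows that $\Fs(r)n$ is sent to $n\ns{0}\ot\Fs(r)n\ns{1}$.

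By \eqref{unit}, formula \eqref{rotation} for $(V,W)=(\Bc,R)$ and $(R,\Bc)$, with $v=w=1$, reads
\[
n=\Ft(\ve(n\ns{1}))\,n\ns{0},\qquad n=n\ns{1}n\ns{0}.
\]
These are counitality and stability. Counitality applied to $\Fs(r)n$ gives $\Fs(r)n=n\ns{0}\ve(\Fs(r)n\ns{1})$. Finally, evaluate the second identity in \eqref{trace}, with $X=Y=Z=\Bc$, on $[1\ot1\ot1\,|\,n]$. By \eqref{rotation} we get
\[
[(n\ns{1})^{(1)}\ot(n\ns{1})^{(2)}\ot1\,|\,n\ns{0}]=[n\ns{0}\ns{1}\ot n\ns{1}\ot1\,|\,n\ns{0}\ns{0}],
\]
which is coassociativity.
\end{proof}

\subsection{Hochschild homology over a module algebra}\label{SS-2-3}

Let $T$ be a $\Kc$-module algebra. Modules over $T$ are always taken in $\Cc$, so their structure maps and their morphisms are $\Kc$-linear. Let $\Dc$ be the monoidal category of $T$-bimodules. \emph{We denote $\ot_T$ by juxtaposition}, and write $X^p$ for $X^{\ot_Tp}$. For $X\in\Dc$, with left and right actions $l_X$ and $r_X$, put
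\[
\sh{X}=\operatorname{coker}\big(\tr(r_X)-\tr(l_X)\theta_{X,T}:\ \tr(X\ot_ST)\to\tr(X)\big).
\]
For $\Kc=S=M=\Cb$ this is $X/[T,X]$. The functor $\sh{-}$ preserves colimits.

\begin{lemma}\label{shadow}
For a left $T$-module $U$ and a right $T$-module $U'$, the rotation induces an isomorphism $\sh{U\ot_SU'}\cong\tr(U'U)$. For $X,Y\in\Dc$ it induces an isomorphism $\sh{XY}\cong\sh{YX}$, and this makes $\sh{-}$ a trace on $\Dc$.
\end{lemma}

\begin{proof}
The space $\sh{U\ot_SU'}$ is the cokernel of
\[
\beta=\tr(U\ot r_{U'})-\tr(l_U\ot U')\theta_{U\ot U',T},
\]
and $\tr(U'U)$ is the cokernel of $\alpha=\tr(r_{U'}\ot U)-\tr(U'\ot l_U)$. By naturality and \eqref{trace},
\begin{align*}
\theta_{U,U'}\beta&=\tr(r_{U'}\ot U)\theta_{U,U'\ot T}-\tr(U'\ot l_U)\theta_{T\ot U,U'}\theta_{U\ot U',T}\\
&=\alpha\,\theta_{U,U'\ot T}.
\end{align*}
Rotations are bijective, so the first claim follows. Now $\sh{XY}$ is the quotient of $\tr(X\ot_SY)$ by the images of one map of type $\alpha$ and one of type $\beta$. By the same identity, $\theta_{X,Y}=\theta_{Y,X}^{-1}$ interchanges the two types of images, so it descends. The identities \eqref{trace} are inherited from $\tr$.
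\end{proof}

Let $\pi:P\to T$ be the bar resolution in $\Dc$, with $P_n=T^{\ot_S(n+2)}$. Inserting $1$ on the left shows that $\pi$ is a homotopy equivalence of complexes of right $T$-modules. Inserting $1$ on the right shows the same for left $T$-modules. Define
\[
\Hb_q(X)=H_q\sh{XP},\qquad X\in\Dc.
\]
Then $\Hb_0(X)=\sh X$. Lemma \ref{shadow} gives, naturally in $X$,
\begin{equation}\label{terms}
\sh{XP_n}\cong M\ot_\Kc(X\ot_ST^{\ot_Sn}).
\end{equation}
For $\Kc=S=M=\Cb$ we have $\Hb_q(X)=HH_q(T,X)$.

The \emph{admissible} left $T$-modules form the smallest class which contains the modules $T\ot_SY$, $Y\in\Cc$, and is closed under isomorphisms and filtered colimits. If $U$ is admissible, so is $U\ot_SY$. It follows that the bimodules which are admissible as left modules form a monoidal subcategory $\Dc_{ad}$ of $\Dc$.

\begin{lemma}\label{acyclic}
Let $U$ be a left and $U'$ a right $T$-module. If $U$ is admissible, or if $U'=T$, then $\sh{(U\ot_SU')P}\to\sh{U\ot_SU'}$ is a quasi-isomorphism.
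\end{lemma}

\begin{proof}
By Lemma \ref{shadow} the map is $\tr(U'PU)\to\tr(U'U)$. If $U'=T$, it is a homotopy equivalence by the right linear contraction. If $U=T\ot_SY$, it is one by the left linear contraction. Homology commutes with filtered colimits, which gives the claim for all admissible $U$.
\end{proof}

\begin{proposition}\label{derivedtrace}
Let $X_0,\dots,X_p\in\Dc_{ad}$.
\begin{enumerate}
\item[\rm i)] The map
\[
c:\sh{X_0PX_1P\cdots X_pP}\longrightarrow\sh{X_0X_1\cdots X_pP},
\]
which applies $\pi$ to every copy of $P$ except the last, is a quasi-isomorphism.
\item[\rm ii)] Each $\Hb_q$ is a trace on $\Dc_{ad}$, with rotations $\vartheta$ satisfying
\begin{equation}\label{compatible}
c\circ\theta_{X_0P\cdots X_{i-1}P,\;X_iP\cdots X_pP}=\vartheta_{X_0\cdots X_{i-1},\;X_i\cdots X_p}\circ c
\end{equation}
on homology, for $1\le i\le p$. For $q=0$ this is the trace $\sh-$.
\end{enumerate}
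\end{proposition}

\begin{proof}
i) Remove the copies of $P$ one at a time, starting from the left. Each step has the form $\sh{YPX_iPY'}\to\sh{YX_iPY'}$. After a rotation it becomes
\[
\sh{(X_iPY'Y)P}\longrightarrow\sh{X_iPY'Y}.
\]
Every term of $X_iPY'Y$ is a finite direct sum of bimodules $U\ot_SU'$ with $U=X_i\ot_ST^{\ot_Sn}$ admissible. So Lemma \ref{acyclic} applies.

ii) Define $\vartheta_{X,Y}$ as the map induced on homology by
\[
\sh{XYP}\xleftarrow{\ c\ }\sh{XPYP}\xrightarrow{\ \theta\ }\sh{YPXP}\xrightarrow{\ c\ }\sh{YXP}.
\]
It is natural in $X$ and $Y$. The map $c$ in i) factors through the map $c'$ which applies $\pi$ to all copies of $P$ except those following $X_{i-1}$ and $X_p$. By naturality $c'$ commutes with the rotation in \eqref{compatible}, and \eqref{compatible} follows. Since $c$ is bijective on homology, \eqref{compatible} for $p=1,2$ transfers the identities \eqref{trace} from $\theta$ to $\vartheta$. Naturality of $\theta$ with respect to $\pi$ gives the last claim.
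\end{proof}

Let $X$ be a complex in $\Dc$ and $e:X\to T$ a chain map. Put
\[
\Zc_p(X)=\sh{X^{p+1}},\qquad\delta_i=\sh{e_i},\qquad\tau=\theta_{X^p,X},
\]
where $e_i$ applies $e$ to the $i$-th factor, $0\le i\le p$. By naturality, \eqref{trace} and \eqref{unit}, this is a precyclic complex, functorial in $(X,e)$.

The basic example is $(P_0,\pi)$, with $P_0=T\ot_ST$ in degree zero. By Lemma \ref{shadow}, the map $t_0\ot\cdots\ot t_p\mapsto(t_0\ot1)\ot_T\cdots\ot_T(t_p\ot1)$ induces a bijection
\begin{equation}\label{sweedler}
{}_\Kc C_p(T,M)\cong\Zc_p(P_0).
\end{equation}
It commutes with $\delta_i$ for $i<p$ by inspection. It commutes with $\tau$ by naturality of $\theta$ with respect to $t\mapsto t\ot1$, hence also with $\delta_p$. The degeneracies correspond to the comultiplication $t\ot t'\mapsto(t\ot1)\ot_T(1\ot t')$ of $P_0$.

The next result allows us to replace $P_0$ by other complexes.

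\begin{proposition}\label{comparison}
Let $(X,e)$ be as above. Assume that $X_n\cong U_n\ot_ST$ for left $T$-modules $U_n$, and that $f:P_0\to X_0$ is a morphism in $\Dc$ with $ef=\pi$. Then
\[
\Zc(f):{}_\Kc C_*(T,M)\longrightarrow\Zc(X)
\]
induces isomorphisms on Hochschild and cyclic homology.
\end{proposition}

\begin{proof}
Let $L(X)$ be the total complex of $\cdots\to X^3\to X^2\to X$, with differentials $\sum(-1)^ie_i$. Let $L^+(X)$ be the total complex of the augmented sequence $\cdots\to X^2\to X\to T$. Define
\[
h:X^p\to X^{p+1},\qquad h(y)=f(1\ot1)\ot_Ty.
\]
This map is right $T$-linear. It is $\Kc$-linear because $S\to P_0\to X_0$ is, and it commutes with the internal differential because $f(1\ot1)$ has degree zero. Moreover $e_0h=\Id$ and $e_{i+1}h=he_i$. Thus $L^+(X)$ is contractible as a complex of right $T$-modules.

The total $b'$-complex of $\Zc(X)$ is $\sh{L^+(X)X}$. For fixed $n$, Lemma \ref{shadow} gives $\sh{L^+(X)X_n}\cong\tr(L^+(X)U_n)$, which is contractible. So the $b'$-complex is acyclic.

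The total $b$-complex is $\sh{L(X)}$. Consider the maps induced by $\pi$ and $e$,
\begin{equation}\label{zigzag}
\sh{L(X)}\longleftarrow\sh{L(X)P}\longrightarrow\sh P.
\end{equation}
Every term of $L(X)$ has the form $U\ot_ST$, so the left map is a quasi-isomorphism by Lemma \ref{acyclic}. The cone of the right map is $\sh{L^+(X)P}$. It is acyclic, since by \eqref{terms} each $\sh{L^+(X)P_n}\cong\tr(L^+(X)\ot_ST^{\ot_Sn})$ is contractible.

All of this applies also to $X=P_0$ with $f=\Id$. The diagram \eqref{zigzag} is natural in $(X,e)$, so $\Zc(f)$ is a quasi-isomorphism of $b$-complexes. Both $b'$-complexes are acyclic, and the result follows.
\end{proof}

\section{Equivariant comodule algebras}\label{S-3}

In Subsection \ref{SS-3-1} we construct the functors $\digamma_q$ and prove the main theorem. Subsection \ref{SS-3-2} computes these functors for Galois extensions, and Subsection \ref{SS-3-3} treats coactions which are not Galois.

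Recall that a right $\Bc$-comodule algebra $T$ is an algebra in the monoidal category of right $\Bc$-comodules. Thus $T$ is an $R$-ring, its coaction $\rho$ is multiplicative, $\rho(r1_T)=1\ot_R\Fs(r)$, and
\begin{equation}\label{takeuchi}
rt\ns{0}\ot_Rt\ns{1}=t\ns{0}\ot_R\Ft(r)t\ns{1}.
\end{equation}

\begin{definition}\label{equivariant}
A \emph{$\Kc$-equivariant $\Bc$-comodule algebra} is an algebra $T$ which is a left $\Kc$-module algebra and a right $\Bc$-comodule algebra, such that $\Kc$ acts by comodule maps:
\[
k(tr)=(kt)r,\qquad(kt)\ns{0}\ot_R(kt)\ns{1}=kt\ns{0}\ot_Rt\ns{1}.
\]
\end{definition}

The equivariant Galois extensions of \cite{HR} are those for which, in addition, $S$ is the algebra of coinvariants and
\[
\can:T\ot_ST\to T\ot_R\Bc,\qquad t\ot t'\mapsto tt'\ns{0}\ot t'\ns{1},
\]
is bijective. At the other extreme, every $\Bc$-comodule algebra is equivariant for $\Kc=S=\Cb$.

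\subsection{Equivariant comodule algebras as sequences of functors}\label{SS-3-1}

Fix $T$ as in Definition \ref{equivariant}. For a right $\Bc$-module $V$ let $\Phi(V)=T\ot_RV$, with
\[
k(t\ot v)=kt\ot v,\qquad t'(t\ot v)t''=t'tt''\ns{0}\ot vt''\ns{1}.
\]
Let $j:T\to\Phi(\Bc)$ be the left $T$-module map $t\mapsto t\ot1$.

\begin{lemma}\label{Phi}
The functor $\Phi$ is a colimit preserving strong monoidal functor from right $\Bc$-modules to $\Dc$. If $V$ is flat as a left $R$-module, then $\Phi(V)\in\Dc_{ad}$. The map $\can:P_0\to\Phi(\Bc)$ is a morphism of coalgebras in $\Dc$.
\end{lemma}

\begin{proof}
The right action is well defined by \eqref{takeuchi}, and associative because $\rho$ is multiplicative. It is $S$-balanced and $\Kc$-linear because the product of $T$ is so and $\rho$ is equivariant. Restricted to $R$ it is $(t\ot v)r=t\ot v\Fs(r)$. Hence
\[
\Phi(V)\Phi(W)\to\Phi(V\ot_RW),\qquad(t\ot v)\ot_T(t'\ot w)\mapsto tt'\ns{0}\ot vt'\ns{1}\ot w,
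\]
is the canonical bijection $\Phi(V)\ot_TT\ot_RW\cong\Phi(V)\ot_RW$. It is $\Kc$-linear and left $T$-linear. By coassociativity of $\rho$ it is right $T$-linear and compatible with triple products. Counitality gives $\Phi(R)=T$.

A flat $V$ is a filtered colimit of free $R$-modules of finite rank, by Lazard's theorem. So $\Phi(V)$ is a filtered colimit of finite direct sums of copies of $T$. The transition maps are matrices of right multiplications by elements of $R$, which are $\Kc$-linear and left $T$-linear. Thus $\Phi(V)$ is admissible.

Finally $\can(t\ot t')=t\,j(1)\,t'$, while $\Phi(\ve)j(1)=1$ and $\Phi(\Delta)j(1)=j(1)\ot_Tj(1)$. This proves the last claim.
\end{proof}

\begin{definition}
For $q\ge0$ put $\digamma_q(M)=\Hb_q(\Phi(\Bc))$. By \eqref{terms} it is the $q$-th homology of the Hochschild complex
\[
M\ot_\Kc\big((T\ot_R\Bc)\ot_ST^{\ot_S*}\big).
\]
We let $\Bc$ act on it by left multiplication on the factor $\Bc$.
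\end{definition}

\begin{theorem}\label{main}
Let $q=0$, or let $\Bc$ be flat. Then $\digamma_q$ is a functor from right-left SAYD modules over $\Kc$ to left-right SAYD modules over $\Bc$. There are natural bijections
\begin{equation}\label{kappa}
\kappa:\widetilde C_p(\Bc,\digamma_q(M))\longrightarrow\Hb_q(\Phi(\Bc)^{p+1})
\end{equation}
which carry $\tau$ to the rotation moving the last factor to the front, and $\delta_i,\sigma_i$ to the maps induced by $\Phi(\ve),\Phi(\Delta)$ on the $i$-th factor.
\end{theorem}

\begin{proof}
Put $E=\Hb_q\circ\Phi$. By Lemma \ref{Phi} it is a trace on the tensor powers of $\Bc$. Here we use Lemma \ref{shadow} if $q=0$, and Proposition \ref{derivedtrace} if $\Bc$ is flat.

The functor $E$ is defined on all right $\Bc$-modules, and $\kappa_V$ is bijective for $V$ free of finite rank. If $q=0$, then $E$ preserves colimits, so $\kappa_V$ is always bijective. For any $q$, the functor $E$ preserves filtered colimits, so $\kappa_V$ is bijective for flat $\Bc$-modules $V$. When $\Bc$ is flat, these include all $\Bc^{\ot_R(p+1)}$.

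Lemma \ref{reconstruct} now makes $E(\Bc)=\digamma_q(M)$ a SAYD module. The claim about $\tau$ is \eqref{rotation}, and the claim about $\delta_i,\sigma_i$ is the naturality of $\kappa$. A linear and colinear map $M\to M'$ commutes with the rotations of Lemma \ref{Mtrace}, hence with every construction above. This gives functoriality.
\end{proof}

Using \eqref{sweedler}, and \eqref{kappa} with $q=0$, we define
\[
\omega:\ {}_\Kc C_*(T,M)=\Zc(P_0)\xrightarrow{\ \Zc(\can)\ }\Zc(\Phi(\Bc))=\widetilde C_*(\Bc,\digamma_0(M)).
\]
It is a map of cyclic modules, because $\can$ is a morphism of coalgebras. Expanding $j(t_0)\ot_T\cdots\ot_Tj(t_p)$ gives
\begin{multline}\label{omega}
\omega(m\ot t_0\ot\cdots\ot t_p)=\big(t_1\ns{1}\cdots t_p\ns{1}\ot t_2\ns{2}\cdots t_p\ns{2}\ot\cdots\ot t_p\ns{p}\ot1\big)\\
\ot_\Bc\ \overline{m\ot j(t_0t_1\ns{0}\cdots t_p\ns{0})},
\end{multline}
where the bar denotes the class in $\digamma_0(M)$.

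\begin{theorem}\label{general}
Let $\Kc$ be a left $\times_S$-Hopf algebra, $\Bc$ a flat right $\times_R$-Hopf algebra, $T$ any $\Kc$-equivariant $\Bc$-comodule algebra, and $M$ a right-left SAYD module over $\Kc$. There are first quadrant spectral sequences, natural in $M$,
\begin{align*}
E^2_{p,q}&=HC_p(\Bc,\digamma_q(M))\ \Longrightarrow\ {}_\Kc HC_{p+q}(T,M),\\
E^2_{p,q}&=\Tor^\Bc_p(R,\digamma_q(M))\ \Longrightarrow\ {}_\Kc HH_{p+q}(T,M),
\end{align*}
whose edge maps to the row $q=0$ are induced by $\omega$. In particular, if $\digamma_q(M)=0$ for all $q>0$, then $\omega$ induces isomorphisms on Hochschild, cyclic, negative cyclic and periodic cyclic homology.
\end{theorem}

\begin{proof}
Take $X=\Phi(\Bc)P$ and $e=\Phi(\ve)\ot_T\pi$. Then
\[
X_n=(\Phi(\Bc)\ot_ST^{\ot_Sn})\ot_ST.
\]
Define $f:P_0\to X_0$ by $f(t\ot t')=j(t)\ot_St'$. Its composite with $\Id\ot_T\pi:X\to\Phi(\Bc)$ is $\can$, so $ef=\pi$. By Proposition \ref{comparison}, the spectral sequences \eqref{ss} of $\Zc(X)$ converge to ${}_\Kc HH_*(T,M)$ and ${}_\Kc HC_*(T,M)$.

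It remains to identify the precyclic module $H_q\Zc(X)$. Since $\Phi(\Bc)\in\Dc_{ad}$, Proposition \ref{derivedtrace} and Theorem \ref{main} give bijections
\[
H_q\Zc_p(X)=H_q\sh{(\Phi(\Bc)P)^{p+1}}\xrightarrow{\ c\ }\Hb_q(\Phi(\Bc)^{p+1})\xleftarrow{\ \kappa\ }\widetilde C_p(\Bc,\digamma_q(M)).
\]
Let $i<p$. The chain map $c\,\delta_i$ applies $\Phi(\ve)$ to the $i$-th copy of $\Phi(\Bc)$, and $\pi$ to all copies of $P$ but the last. So $\kappa^{-1}c$ commutes with $\delta_i$. It commutes with $\tau$ by \eqref{compatible} and Theorem \ref{main}, and therefore also with $\delta_p=\delta_0\tau$. This identifies the $E^2$-terms.

For $q=0$, the projection $\Zc(X)\to H_0\Zc(X)\cong\Zc(\Phi(\Bc))$ is induced by $\Id\ot_T\pi$. Its composite with $\Zc(f)$ is $\Zc(\can)=\omega$, which identifies the edge maps. Finally, a map of cyclic modules which is an isomorphism on Hochschild homology is an isomorphism on the other three theories \cite[2.2.3, 5.1.6]{Lo}.
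\end{proof}

\begin{remark}
The cyclic spectral sequence need not degenerate. For $\Bc=\Kc=M=\Cb$ and $T=\Cb[x]$ one has $E^2_{0,1}=HH_1(T)\ne0$, whereas $HC_1(T)=0$.
\end{remark}

\subsection{Galois extensions}\label{SS-3-2}

We first check that the theorem of \cite{HR} is a special case. Flatness is not needed here.

\begin{proposition}\label{HRcase}
Suppose that $\can:T\ot_ST\to T\ot_R\Bc$ is bijective, and write $\can^{-1}(1\ot b)=b\ns{-}\ot b\ns{+}$. Then $\digamma_q(M)=0$ for $q>0$, and $\omega$ is an isomorphism of cyclic modules. The map $j$ identifies $\digamma_0(M)$ with $M\ot_\Kc T$, with action and coaction
\[
b(m\ot t)=m\ns{0}\ot b\ns{+}\big(m\ns{-1}(tb\ns{-})\big),\qquad m\ot t\mapsto(m\ot t\ns{0})\ot_Rt\ns{1}.
\]
\end{proposition}

\begin{proof}
We have $\Phi(\Bc)\cong T\ot_ST$. Lemma \ref{acyclic} gives the vanishing, and $\omega=\Zc(\can)$ is bijective. By Lemma \ref{shadow}, the map $j_*:M\ot_\Kc T\to\digamma_0(M)\cong\sh{T\ot_ST}$ has inverse $\overline{m\ot t\ot t'}\mapsto m\ns{0}\ot t'(m\ns{-1}t)$. Since $\can^{-1}(t\ot b)=tb\ns{-}\ot b\ns{+}$, this gives the action.

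For the coaction consider the maps $g_1,g_2:T\to\Phi(\Bc)^2=T\ot_R\Bc\ot_R\Bc$,
\begin{equation}\label{g12}
\begin{split}
g_1(t)&=j(t)\ot_Tj(1)=t\ot1\ot1,\\
g_2(t)&=j(1)\ot_Tj(t)=t\ns{0}\ot t\ns{1}\ot1.
\end{split}
\end{equation}
Naturality and $\theta_{T,S}=\Id$ give $\theta g_{1*}=g_{2*}$. By \eqref{coaction} this is the stated coaction.
\end{proof}

These formulas and \eqref{omega} are those of \cite{HR}.

We now allow $S$ to be smaller than the algebra of coinvariants
\[
A=\{a\in T\mid\rho(a)=a\ot_R1\}.
\]
By equivariance $A$ is a $\Kc$-module subalgebra, and by \eqref{takeuchi} it commutes with $R$. Let $P^A$, $\sh-_A$ and $\Hb^A_q$ denote the constructions of Subsection \ref{SS-2-3} for $A$. An $A$-bimodule map $g:Y\to X$ with $X\in\Dc$ induces a map $g_*:\Hb^A_q(Y)\to\Hb_q(X)$.

\begin{theorem}\label{galois}
Let $\Bc$ be flat, and let the canonical map $T\ot_AT\to T\ot_R\Bc$ be bijective. Assume one of the following:
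\begin{enumerate}
\item[\rm a)] $T$ is an admissible left $A$-module;
\item[\rm b)] $\Kc=S=M=\Cb$, and $\Tor^A_n(T,T)=0$ for $n>0$.
\end{enumerate}
Then $j_*:\Hb^A_q(T)\to\digamma_q(M)$ is bijective for all $q$. It identifies the coaction on $\digamma_q(M)$ with the map $\Hb^A_q(T)\to\Hb^A_q(T)\ot_R\Bc$ induced by $\rho$. Hence there is a spectral sequence
\[
E^2_{p,q}=HC_p(\Bc,\Hb^A_q(T))\ \Longrightarrow\ {}_\Kc HC_{p+q}(T,M).
\]
\end{theorem}

\begin{proof}
For $Y\in\Dc$, the map $y\mapsto y\ot_A1$ induces a natural chain map
\[
\iota_Y:\sh{Y\ot_AP^A}_A\longrightarrow\sh{(Y\ot_AT)P}.
\]
Under $T\ot_AT\cong\Phi(\Bc)$, the map $j_*$ is induced by $\iota_T$.

First let $Y=P_n=U\ot_ST$, where $U=T^{\ot_S(n+1)}$. By Lemma \ref{shadow}, $\iota_Y$ is a map
\[
\tr(T\ot_AP^A\ot_AU)\longrightarrow\tr((T\ot_AT)PU)
\]
which induces the identity of $\tr(T\ot_AU)$ on $H_0$. The target has no higher homology, by Lemma \ref{acyclic}. Neither has the source. In case a) this is Lemma \ref{acyclic} for $A$, and in case b) the source computes $\Tor^A_*(T,U)$ with $U$ free over $T$. Thus $\iota_P$ is a quasi-isomorphism.

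By \eqref{terms}, each term of the source and of the target of $\iota_Y$ is an additive functor of the right $T$-module $Y$ alone. Since $\pi:P\to T$ is a homotopy equivalence of right $T$-modules, it induces quasi-isomorphisms on both sides. Therefore $\iota_T$ is a quasi-isomorphism.

We turn to the coaction. Flatness gives $\Hb^A_q(T\ot_R\Bc)=\Hb^A_q(T)\ot_R\Bc$, so $\rho$ induces a map $x\mapsto x\ns{0}\ot x\ns{1}$. The maps \eqref{g12} are $A$-bimodule maps, and
\[
g_{1*}(x)=[1\ot1\,|\,j_*x],\qquad g_{2*}(x)=[x\ns{1}\ot1\,|\,j_*x\ns{0}].
\]
By \eqref{coaction} we must show that $\vartheta g_{1*}=g_{2*}$. The maps $j$ and $j|_A$ induce
\[
\gamma:\sh{T\ot_AP^A\ot_AA\ot_AP^A}_A\longrightarrow\sh{\Phi(\Bc)P\,\Phi(\Bc)P}.
\]
Let $c_1,c_2$ be the maps from the source of $\gamma$ to $\sh{T\ot_AP^A}_A$ which apply the augmentation to the first and to the second copy of $P^A$. Then $c\gamma=g_{1*}c_1$. By naturality of the rotation and \eqref{unit}, also $c\,\theta\gamma=g_{2*}c_2$.

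Both $P^A\ot_AP^A$ and $P^A$ are resolutions of $A$ which are split in $\Cc$ and have terms of the form $A\ot_SY\ot_SA$. By the comparison theorem for relatively projective resolutions, the two maps $P^A\ot_AP^A\to P^A$ are homotopic homotopy equivalences. So $c_1$ and $c_2$ induce the same bijection on homology, and $\vartheta g_{1*}=g_{2*}$.
\end{proof}

Taking $\Kc=S=M=\Cb$ we reach absolute cyclic homology.

\begin{corollary}\label{absolute}
Let $\Bc$ be flat, and let $A\subseteq T$ be a $\Bc$-Galois extension with $\Tor^A_n(T,T)=0$ for $n>0$, for instance one which is flat on either side. Then every $HH_q(A,T)$ is a SAYD module over $\Bc$, and there is a spectral sequence
\[
E^2_{p,q}=HC_p(\Bc,HH_q(A,T))\ \Longrightarrow\ HC_{p+q}(T).
\]
\end{corollary}

An element $b$ acts on $HH_q(A,T)\cong HH_q(T,T\ot_AT)$ through the bimodule endomorphism $t\ot t'\mapsto tb\ns{-}\ot b\ns{+}t'$ of $T\ot_AT$. For $q=0$ this is the Ulbrich-Miyashita action. So by \cite{JS,BS} the bottom row is the relative cyclic homology $HC_*(T/A)$. If, for example, $A$ has Hochschild dimension at most one, there are only two rows. With $N=HH_1(A,T)$ we then get an exact sequence
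\[
\cdots\to HC_{n-1}(\Bc,N)\to HC_n(T)\to HC_n(T/A)\to HC_{n-2}(\Bc,N)\to\cdots.
\]
For cleft extensions over Hopf algebras, a spectral sequence of this kind is due to \cite{CGG}. Their construction uses the cleaving map and the perturbation lemma.

\subsection{Examples}\label{SS-3-3}

In this subsection $\Kc=S=M=\Cb$ and $\Bc=H$ is a Hopf algebra, with antipode $\mathsf S$. We write $\digamma_q=HH_q(T,T\ot H)$. Then
\[
\digamma_0=(T\ot H)\big/\operatorname{span}\{t't\ot h-tt'\ns{0}\ot ht'\ns{1}\}
\]
is the SAYD module of \cite{MS}. In this setting Proposition \ref{HRcase} applies only when $T$ is an $H$-Galois object, that is, a Galois extension of $\Cb$. We show that $\omega$ is a quasi-isomorphism much more often.

\begin{theorem}\label{homogeneous}
Let $T'$ be an $H$-Galois object, for instance $H$ itself. Let $T\subseteq T'$ be a comodule subalgebra over which $T'$ is left faithfully flat; if $\mathsf S$ is bijective, right faithful flatness may be assumed instead. Suppose that $T$ has finite flat dimension as a $T$-bimodule, or that $T$ is a direct summand of the $T$-bimodule $T'$. Then $\digamma_q=0$ for $q>0$. Hence $\omega$ induces
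\[
HH_*(T)\cong\Tor^H_*(\Cb,\digamma_0),\qquad HC_*(T)\cong HC_*(H,\digamma_0),
\]
and likewise for negative and periodic cyclic homology.
\end{theorem}

\begin{proof}
Left faithful flatness means that $Q=T'/T$ is a flat left $T$-module. So the sequences $0\to Q^n\to Q^nT'\to Q^{n+1}\to0$ are exact. As $\Phi(H)$ is free on the left, so are the sequences of bimodules
\begin{equation}\label{shift}
0\to Q^n\Phi(H)\to Q^nT'\Phi(H)\to Q^{n+1}\Phi(H)\to0.
\end{equation}
The canonical map of $T'$ identifies $T'\Phi(H)=T'\ot H$ with $T'\ot T'$ carrying the outer actions. The middle term of \eqref{shift} is therefore $(Q^nT')\ot T'$. Its Hochschild homology is $\Tor^T_*(T',Q^nT')$, which vanishes in positive degrees because $Q^nT'$ is left flat. Hence
\[
\digamma_q\cong HH_{q+n}(T,Q^n\Phi(H))\qquad(q\ge1,\ n\ge0).
\]
If $T$ has finite flat dimension as a bimodule, the right side vanishes for large $n$. If $T$ is a bimodule summand of $T'$, then \eqref{shift} splits for $n=0$, and again $\digamma_q=0$.

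If $\mathsf S$ is bijective, then $h\ot t\mapsto t\ns{0}\ot ht\ns{1}$ is bijective, both for $T$ and for $T'$. So $\Phi(H)$ is free on the right and $\Phi(H)T'\cong T'\ot H\cong T'\ot T'$. When $Q$ is right flat, the same argument then applies to the bimodules $\Phi(H)Q^n$.
\end{proof}

\begin{example}
The theorem covers the smooth quantum homogeneous spaces of Kr\"ahmer \cite{Kr}, among them the standard Podle\'s sphere. It also covers the left coinvariants $T={}^{{\rm co}\,L}H$, where $\mathsf S$ is bijective and $h\mapsto\bar h$ is a surjection onto a cosemisimple Hopf algebra $L$. Indeed, $H$ is faithfully coflat over $L$, hence right faithfully flat over $T$ by \cite[Theorem 2]{Ta}. The normalized integral $\lambda$ of $L$ gives the bimodule projection $h\mapsto\lambda(\overline{h^{(1)}})h^{(2)}$ onto $T$. Quantum flag manifolds at generic $q$ are of this form.
\end{example}

Smoothness is not needed in finite dimension. Recall that $T$ is \emph{$H$-simple} if it has no nonzero proper ideal which is a subcomodule.

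\begin{proposition}\label{simple}
If $H$ and $T$ are finite dimensional and $T$ is $H$-simple, then the conclusions of Theorem \ref{homogeneous} hold.
\end{proposition}

\begin{proof}
We use a theorem of Skryabin \cite[Theorem 4.2]{Sk07}: if $H'$ is a finite dimensional Hopf algebra and $A'$ a finite dimensional $H'$-simple comodule algebra, then every relative Hopf module in ${}_{A'}\mathcal M^{H'}$ is projective over $A'$. Take $A'=T\ot T^{op}$ and $H'=H\ot H^{op}$.

Let $\mathcal E\subseteq\End(T)$ be generated by the left and right multiplications and the action of $H^*$. Then $T$ is a simple $\mathcal E$-module, so $\mathcal E=\End(T)$ by Burnside's theorem. The corresponding algebra for $A'$ is $\mathcal E\ot\mathcal E=\End(A')$. Hence $A'$ is $H'$-simple.

Give $\Phi(H)$ the $H'$-coaction
\[
t\ot h\longmapsto(t\ns{0}\ot h^{(2)})\ot(t\ns{1}\mathsf S(h^{(1)})\ot h^{(3)}).
\]
By the antipode axiom it sends $t'(t\ot h)t''$ to
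\[
t'\ns{0}(t\ns{0}\ot h^{(2)})t''\ns{0}\ \ot\ (t'\ns{1}t\ns{1}\mathsf S(h^{(1)})\ot h^{(3)}t''\ns{1}).
\]
So $\Phi(H)\in{}_{A'}\mathcal M^{H'}$. It is therefore a projective $T$-bimodule, and $\digamma_q=0$ for $q>0$.
\end{proof}

For smooth varieties the spectral sequence gives a complete answer.

\begin{theorem}\label{orbits}
Let an affine algebraic group $G$ act from the right on a smooth irreducible affine variety $X$. Put $H=\Oc(G)$ and $T=\Oc(X)$. The following are equivalent.
\begin{enumerate}
\item[\rm i)] $G$ has finitely many orbits on $X$.
\item[\rm ii)] $\digamma_q=0$ for all $q>0$.
\item[\rm iii)] $\omega:HC_n(T)\to HC_n(H,\digamma_0)$ is bijective for all $n$.
\item[\rm iv)] This map is injective for $n=1$ and surjective for $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bimodule $\Phi(H)$ is $\Oc(X\times G)$, viewed over $\Oc(X\times X)$ through $(x,g)\mapsto(x,xg)$. So
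\[
\digamma_q=\Tor_q^{\Oc(X\times X)}(\Oc(X),\Oc(X\times G))
\]
is a finitely generated $\Oc(X\times G)$-module supported on $I=\{(x,g)\mid xg=x\}$. The Hopf algebra $H$ acts on it by multiplication by functions on $G$.

Locally the diagonal of $X\times X$ is cut out by a regular sequence of length $\dim X$. Thus at a closed point $z\in I$, the module $(\digamma_*)_z$ is the Koszul homology of $\dim X$ elements in the maximal ideal of a regular local ring of dimension $\dim X+\dim G$. We have $\dim_zI\ge\dim G$, with equality exactly when these elements form a regular sequence. If equality holds, $(\digamma_q)_z=0$ for all $q>0$. Otherwise $(\digamma_1)_z\ne0$. See \cite[Theorems 16.5 and 17.4]{Ma}.

The part of $I$ over an orbit $xG$ has dimension $\dim xG+\dim G_x=\dim G$. So i) implies ii). Theorem \ref{general} shows that ii) implies iii), and iii) implies iv) trivially.

Suppose that there are infinitely many orbits. For some $d$, the locally closed union of the orbits of dimension $d$ contains infinitely many orbits. It has an irreducible component $Y$ with $\dim Y>d$, since otherwise each of these orbits would contain a dense open subset of one of its finitely many components. The restriction of $I$ to $Y$ is a group scheme with fibres of dimension $\dim G-d$. The closure of the identity component of its generic fibre is irreducible, contains $Y\times\{1\}$, and has dimension $\dim Y+\dim G-d>\dim G$.

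Hence $(\digamma_1)_{(y,1)}\ne0$ for $y\in Y$, and Nakayama's lemma gives
\[
HC_0(H,\digamma_1)=\Cb\ot_H\digamma_1\ne0.
\]
The spectral sequence of Theorem \ref{general} yields the exact sequence
\[
HC_2(T)\xrightarrow{\omega}HC_2(H,\digamma_0)\to HC_0(H,\digamma_1)\to HC_1(T)\xrightarrow{\omega}HC_1(H,\digamma_0).
\]
So iv) fails.
\end{proof}

\begin{remark}
Faithful flatness cannot be weakened to flatness in Theorem \ref{homogeneous}. The smooth algebra $\Oc(M_2)$ is a comodule subalgebra of its localization $\Oc(GL_2)$, but right multiplication has infinitely many orbits on $2\times2$ matrices. We do not know whether faithful flatness alone suffices in that theorem. A similar finiteness hypothesis occurs in Skryabin's partial answer \cite[Theorem 8.6]{Sk25} to Masuoka's question on the projectivity of relative Hopf modules.
\end{remark}

\end{document}
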